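\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\CN}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Span}{\operatorname{Span}}
\newcommand{\id}{\operatorname{id}}

\newtheorem{thr}{Theorem}[section]
\newtheorem{lem}[thr]{Lemma}
\newtheorem{cor}[thr]{Corollary}
\newtheorem{prop}[thr]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thr]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thr]{Remark}

\title{Deformations of pairs of Kleinian singularities\\ via \'etale lifting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A normal inclusion of finite subgroups of $\SL(2,\CN)$ gives an inclusion of their algebras of invariants. Klyuev classified the deformations of this inclusion, commutative or not, and found the universal one. We give a short proof of his theorem. The main point is that two products on the bigger algebra that agree on the smaller one differ, in lowest order, by a symmetric cocycle. Such a cocycle is trivial because the quotient map is \'etale away from the origin.
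\end{abstract}

\tableofcontents

\section{Introduction}

The quotient of $\CN^2$ by a nontrivial finite subgroup $\Gamma\subset\SL(2,\CN)$ is called a Kleinian singularity. Its coordinate ring $\CN[u,v]^\Gamma$ is graded by polynomial degree. Throughout, algebras are associative and unital over $\CN$, and gradings and filtrations are nonnegative.

\begin{defn}
A \emph{filtered deformation} of a graded algebra $A$ is a filtered algebra $\mc A$ together with an identification $\gr\mc A=A$. Isomorphisms of filtered deformations are required to induce the identity on $A$.
\end{defn}

Crawley-Boevey and Holland~\cite{CBH} constructed the following deformations of $\CN[u,v]^\Gamma$.

\begin{defn}\label{CBHDef}
Let $c\in Z(\CN[\Gamma])$ and $e=\frac1{|\Gamma|}\sum_{g\in\Gamma}g$. The \emph{CBH algebra} with parameter $c$ is
\[\mc O_c=e\bigl(\CN\langle u,v\rangle\#\Gamma/(uv-vu-c)\bigr)e,\]
where $\#$ is the smash product. It is filtered by degree in $u,v$.
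\end{defn}

The McKay correspondence gives a decomposition $Z(\CN[\Gamma])=\CN e\oplus\hh$, where $\hh$ is the Cartan space of a simply-laced root system $\Phi$. The Weyl group $W$ acts on this sum, fixing $e$. The commutative filtered deformations of $\CN[u,v]^\Gamma$ are the algebras $\mc O_c$ with $c\in\hh/W$, by work of Slodowy~\cite{Slodowy}, Kronheimer~\cite{Kronheimer} and Crawley-Boevey and Holland~\cite{CBH}. Losev~\cite{Losev} proved that arbitrary filtered deformations are classified in the same way by $Z(\CN[\Gamma])/W$.

We turn to pairs. Let $G_1\triangleleft G_2$ be finite subgroups of $\SL(2,\CN)$ with $G_2\ne1$, and put
\[A=\CN[u,v]^{G_1},\qquad B=\CN[u,v]^{G_2},\qquad G=G_2/G_1 .\]

\begin{defn}
A \emph{filtered deformation of $B\subset A$} is a filtered deformation $\mc A$ of $A$ together with a subalgebra $\mc B$ such that $\gr\mc B=B$ for the induced filtration.
\end{defn}

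An element $c\in Z(\CN[G_1])\cap Z(\CN[G_2])$ defines CBH algebras $\mc O^1_c$ and $\mc O^2_c$ for the two groups, and $\mc O^2_c$ embeds in $\mc O^1_c$. The group $G$ acts by diagram automorphisms on the root system $\Phi$ of $G_1$. Let $H\subset W$ be the centralizer of $G$. It is the Weyl group of the folded root system $\Phi'=\{\sum_{g\in G}g\alpha\mid\alpha\in\Phi\}$ (Lemma~\ref{HLem}).

\begin{thr}[Klyuev~\cite{Klyuev}]\label{IntroThr}
The map $c\mapsto(\mc O^2_c\subset\mc O^1_c)$ induces a bijection from the set of $H$-orbits in $Z(\CN[G_1])\cap Z(\CN[G_2])$ to the set of isomorphism classes of filtered deformations of $B\subset A$.
\end{thr}

Klyuev also found the universal deformation over graded bases. We prove both statements in Theorem~\ref{MainThr}.

The heart of the matter is that $G$ acts on every deformation $\mc B\subset\mc A$, with $\mc B=\mc A^G$. In~\cite{Klyuev} this is first shown for commutative deformations. That argument writes $A$ and $B$ as hypersurfaces, computes the socles of their Jacobian algebras, and runs through cases for the pair of groups. Noncommutative deformations are then reached through a scheme of structure constants with a unipotent group action, following~\cite{Losev}. We replace both stages by one lemma on Hochschild cocycles (Lemma~\ref{KeyLem}) and two inductions on the order of a deformation. No equations of the singularities and no list of Kleinian groups enter the argument. We assume no result of~\cite{Klyuev}, nor Losev's classification. What we import about CBH algebras concerns a single group and is stated in Theorem~\ref{InputThr}. The same facts are used in~\cite{Klyuev}.

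Several ideas come from earlier work. The order-by-order method is Gerstenhaber's~\cite{Gerstenhaber}. Working on the punctured cone and extending across the vertex is classical for commutative deformations~\cite{Schlessinger}; see~\cite[Lemma~4.7]{Odaka} for a recent use with finite covers. Our observation is that for pairs this argument also applies to noncommutative products. Once $G$ acts, we follow~\cite{Klyuev}: we restrict to the $G$-fixed part of the universal base and describe it using dominant elements. Equivariant deformations of this kind are also studied in~\cite{Slodowy,Caradot,ACET}.

Section~\ref{DefSec} fixes the language of deformations over a base. In Section~\ref{LiftSec} we construct the action of $G$. Section~\ref{CBHSec} treats a single singularity, and Section~\ref{PairSec} contains the classification of pairs.

\section{Deformations over a graded base}\label{DefSec}

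In this section $B\subset A$ are arbitrary commutative graded algebras. A \emph{base} is a commutative graded algebra $R$ with $R_0=\CN$ and finite-dimensional components $R_n$.

\begin{defn}
A \emph{deformation of $A$ over $R$} is a flat graded $R$-algebra $\mc A$, not necessarily commutative, with an identification $\mc A/R_{>0}\mc A=A$. A \emph{morphism} of deformations is a homomorphism of graded algebras that maps base to base and induces the identity on $A$.

A \emph{deformation of $B\subset A$ over $R$} is an $R$-linear graded homomorphism $\mc B\to\mc A$ between deformations of $B$ and $A$ that reduces to the inclusion. A morphism of these is a compatible pair of morphisms. In either setting, a deformation is \emph{universal} if it has exactly one morphism to every deformation.
\end{defn}

By flatness and the graded Nakayama lemma, any graded linear section $A\to\mc A$ gives an isomorphism of $R$-modules $R\otimes A\cong\mc A$. We call it a \emph{trivialization}. It follows that an $R$-linear morphism is an isomorphism, and that any morphism identifies its target with a base change of its source. For a pair we choose the section on $B$ first and then extend it, so that $\mc B\to\mc A$ becomes the inclusion $R\otimes B\subset R\otimes A$.

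If a finite group $K$ acts on $\mc A$ by graded automorphisms preserving $R$, we can choose a $K$-equivariant section by averaging. This proves the next lemma.

\begin{lem}\label{InvLem}
If $K$ acts trivially on $R$, then $\mc A^K\subset\mc A$ is a deformation of $A^K\subset A$ over $R$. If $K$ acts trivially on $A$, then $\mc A^K$ is a deformation of $A$ over $R^K$, and $\mc A=\mc A^K\otimes_{R^K}R$.
\end{lem}

In a trivialization the product of $a,b\in A$ has the form
\[a*b=ab+\mu_1(a,b)+\mu_2(a,b)+\cdots,\qquad \mu_n\colon A\otimes A\to R_n\otimes A .\]
We regard $\mu_n$, the \emph{term of order $n$}, as a tuple of bilinear maps $A\times A\to A$ of degree $-n$.

A bilinear map $\gamma\colon A\times A\to A$ is a (Hochschild) \emph{cocycle} if the product
\[(a+\eps a')(b+\eps b')=ab+\eps\bigl(ab'+a'b+\gamma(a,b)\bigr)\]
on $A\oplus\eps A$ is associative. We denote this algebra by $E_\gamma$. The \emph{coboundary} of a linear map $f\colon A\to A$ is the symmetric cocycle
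\[\delta f(a,b)=af(b)-f(ab)+f(a)b.\]
If $\delta f$ is homogeneous, we always replace $f$ by its component of the same degree. We write $\gamma^-(a,b)=\gamma(a,b)-\gamma(b,a)$.

\begin{lem}[\cite{Gerstenhaber}]\label{OrderLem}
Let $\mu,\mu'$ be two deformed products on $R\otimes A$ that agree in orders less than $n$.
\begin{enumerate}
\item The difference $\mu_n-\mu_n'$ is a cocycle. If it equals $\delta f$ with $f\colon A\to R_n\otimes A$, then the products agree in orders at most $n$ once the section for $\mu$ is changed to $a\mapsto a-f(a)$.
\item Let $\theta$ be an $R$-linear morphism from $\mu$ to $\mu'$ with $\theta(a)\equiv a+f(a)$ modulo $R_{>n}$, where $f\colon A\to R_n\otimes A$. Then $\mu_n-\mu'_n=\delta f$. In particular, if $\mu=\mu'$, the lowest term of $\theta-\id$ is a tuple of derivations of negative degree.
\item If $\mu_k$ is symmetric for $k<n$, then $\mu_n^-$ is a derivation in each argument. So is $\gamma^-$ for any cocycle $\gamma$.
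\end{enumerate}
\end{lem}
\begin{proof}
Compare terms of order $n$ in the associativity law, in the identity $\theta(a*b)=\theta(a)*'\theta(b)$, and in the Leibniz rule for commutators. For the last claim use the Leibniz rule in $E_\gamma$.
\end{proof}

The change of section in (1) does nothing in degrees less than $n$. So we may perform such changes for $n=1,2,\ldots$ in turn and pass to the limit.

\section{Recovering the bigger algebra from the smaller one}\label{LiftSec}

Now let $A=\CN[u,v]^{G_1}$ and $B=\CN[u,v]^{G_2}$. Normality of $G_1$ is not needed until Corollary~\ref{ActionCor}. A finite subgroup of $\SL(2,\CN)$ acts freely on $\CN^2\setminus\{0\}$. Hence the maps $\CN^2\to\Spec A\to\Spec B$ are \'etale away from the origin.

\begin{lem}\label{KeyLem}
\begin{enumerate}
\item A derivation of $A$ that vanishes on $B$ is zero.
\item A cocycle $\gamma$ on $A$ that vanishes on $B\times B$ equals $\delta f$ for some $f$ that vanishes on $B$.
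\end{enumerate}
\end{lem}
\begin{proof}
(1) This holds because $A$ is a domain of characteristic zero that is integral over $B$.

(2) The map $\gamma^-$ is a derivation in each argument and vanishes on $B\times B$. Applying (1) to each argument in turn gives $\gamma^-=0$. So $E=E_\gamma$ is commutative. It contains $B$ as a unital subalgebra, since $\gamma$ vanishes on $B\times B$ and $\gamma(1,a)=\gamma(1,1)a=0$. Thus $E\to A$ is a surjection of commutative $B$-algebras with square-zero kernel $\eps A$. In particular $E$ is torsion-free over $B$.

Let $b\in B_{>0}$ be nonzero. The localization $A_b$ is \'etale over $B_b$, so $E_b\to A_b$ has a unique section that is a homomorphism of $B_b$-algebras. By uniqueness, the sections for $b$ and $b'$ agree after inverting $bb'$. They therefore restrict to a single map
\[\sigma(a)=a-\eps f(a),\qquad f\colon A\to\bigcap_b A_b .\]
An element of this intersection is a $G_1$-invariant rational function that is regular on $\CN^2\setminus\{0\}$. Such a function is a polynomial, so $f$ takes values in $A$. Multiplicativity of $\sigma$ says that $\gamma=\delta f$, and $\sigma|_B=\id$ says that $f|_B=0$.
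\end{proof}

The commutative case of the next statement is~\cite[Theorem~6.1]{Klyuev}.

\begin{prop}\label{UniqueProp}
Let $\mc B\subset\mc A$ and $\mc B\subset\mc A'$ be deformations of $B\subset A$ over $R$ with the same $\mc B$. There is a unique isomorphism of deformations $\mc A\to\mc A'$ that is the identity on $\mc B$.
\end{prop}
\begin{proof}
Extend one trivialization of $\mc B$ to $\mc A$ and to $\mc A'$. We get products $\mu,\mu'$ on $R\otimes A$ that coincide on $R\otimes B$. Suppose they agree in orders less than $n$. Then $\mu_n-\mu'_n$ is a cocycle vanishing on $B\times B$, so it equals $\delta f$ with $f|_B=0$. By Lemma~\ref{OrderLem}(1), a change of section that leaves $B$ alone makes the products agree in order $n$ as well. Induction on $n$ gives the isomorphism.

If an automorphism $\theta$ of the deformation $\mc A$ is the identity on $\mc B$, then the lowest term of $\theta-\id$ consists of derivations vanishing on $B$. So $\theta=\id$, which proves uniqueness.
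\end{proof}

\begin{cor}\label{ActionCor}
Let $G_1\triangleleft G_2$, and let $\mc B\subset\mc A$ be a deformation of $B\subset A$. The action of $G$ on $A$ lifts uniquely to an action on the graded algebra $\mc A$ that is trivial on $\mc B$. Moreover, $\mc B=\mc A^G$.
\end{cor}
\begin{proof}
Composing the identification $\mc A/R_{>0}\mc A=A$ with $g\in G$ gives a second deformation of $B\subset A$ with the same $\mc B$. By Proposition~\ref{UniqueProp}, $g$ has a unique lift that is trivial on $\mc B$. By uniqueness these lifts form an action. The inclusion $\mc B\subset\mc A^G$ is an $R$-linear morphism of deformations of $B$ by Lemma~\ref{InvLem}, so it is an equality.
\end{proof}

\section{CBH algebras and a single singularity}\label{CBHSec}

In this section $\Gamma\subset\SL(2,\CN)$ is finite and nontrivial, $A=\CN[u,v]^\Gamma$ and $V=Z(\CN[\Gamma])$.

\subsection{Known facts about CBH algebras}

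Let $t\in V^*$ be the coefficient of the identity element, and let $\chi_1,\ldots,\chi_r$ be the nontrivial irreducible characters. Together they form a basis of $V^*$. By McKay's theorem the numbers $C_{ij}=2\delta_{ij}-(\chi_i,\chi_{\CN^2}\chi_j)$ form a simply-laced Cartan matrix. Its Weyl group $W$ acts on $V^*$: the $i$-th simple reflection fixes $t$ and sends $\chi_j$ to $\chi_j-C_{ij}\chi_i$. Dually, $V=\CN e\oplus\hh$, where $e$ is fixed and $\hh=\ker t$ is the reflection representation, with simple roots $\chi_1,\ldots,\chi_r$. We identify $\hh$ with $\hh^*$ by the invariant form.

Definition~\ref{CBHDef} makes sense over a base $R$ for any $c\in R_2\otimes V$, and gives a graded $R$-algebra $\mc O_c$. Grade $\CN[V]$ by putting $V^*$ in degree $2$. Let $\mc O$ be the CBH algebra over $\CN[V]$ whose parameter is the tautological element of $V^*\otimes V$. Every $\mc O_c$ is a base change of $\mc O$.

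\begin{thr}\label{InputThr}
\begin{enumerate}
\item[(a)] {\rm(\cite{CBH})} The algebra $\mc O$ is a deformation of $A$ over $\CN[V]$. It is not commutative, but $\mc O/t\mc O$ is.
\item[(b)] {\rm(\cite{CBH}; see also~\cite[Section~6.4]{LosevIso})} The action of $W$ on $\CN[V]$ extends to an action on $\mc O$ by morphisms of deformations.
\item[(c)] {\rm(\cite[Section~8]{CBH}, \cite{Kronheimer,CS})} The family $\Spec(\mc O/t\mc O)^W\to\hh/W$ is a semiuniversal deformation of the singularity $\CN^2/\Gamma$.
\end{enumerate}
\end{thr}

From (c) we need only first-order information. The Kodaira--Spencer map is a bijection from $T_0(\hh/W)$ to the space of first-order commutative deformations of $A$, that is, to symmetric cocycles modulo coboundaries. This space is the same for $A$ and for its analytic germ, because the singularity is isolated.

\subsection{Universality}

The following lemma is standard; compare~\cite[Lemma~2.23]{EG} and~\cite{Klyuev}.

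\begin{lem}\label{NegLem}
The algebra $A$ has no nonzero derivation of negative degree. Every skew biderivation of negative degree is a scalar multiple of the Poisson bracket $\partial_u\wedge\partial_v$, which has degree $-2$.
\end{lem}
\begin{proof}
A derivation or skew biderivation pulls back along the \'etale quotient map to an invariant vector or bivector field on $\CN^2\setminus\{0\}$, and this field extends to $\CN^2$. In negative degree it is a constant vector field, or $p\,\partial_u\wedge\partial_v$ with $p$ invariant and $\deg p\le1$. But $\Gamma$ fixes no nonzero vector or linear form.
\end{proof}

By Lemma~\ref{OrderLem}(2), a deformation of $A$ over $R$ has no $R$-linear automorphism other than the identity. Hence \emph{a morphism between deformations of $A$ is determined by its restriction to the base}.

By Lemma~\ref{InvLem}, $\mc U=\mc O^W$ is a deformation of $A$ over $S=\CN[V]^W$. The next statement is a form of Losev's theorem~\cite{Losev}. It is the case $G_1=G_2$ of our main theorem, so we prove it.

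\begin{prop}\label{OneGroupProp}
The deformation $\mc U$ is universal.
\end{prop}
\begin{proof}
By Chevalley's theorem $S=\CN[s_0,\ldots,s_r]$, where $s_0=t$ has degree $d_0=2$ and $s_1,\ldots,s_r$ are basic invariants of $\hh$, of degrees $d_j\ge4$. Trivialize $\mc U$ and write its product as
\[a*b\equiv ab+\sum_{j=0}^r s_j\gamma_j(a,b)\pmod{(S_{>0})^2}.\]
Each $\gamma_j$ is a cocycle of degree $-d_j$.

We claim that $\gamma_0,\ldots,\gamma_r$ form a basis of the cocycles of negative degree modulo coboundaries. By Theorem~\ref{InputThr}(a),(c), the cocycles $\gamma_1,\ldots,\gamma_r$ are symmetric and form a basis of the symmetric cocycles modulo coboundaries. The algebra $\mc U$ is not commutative, because $\mc O=\mc U\otimes_S\CN[V]$ is not. By Lemmas~\ref{OrderLem}(3) and~\ref{NegLem}, its first nonsymmetric term has order $2$, and this term is $t\gamma_0$. So $\gamma_0^-$ is a nonzero multiple of the Poisson bracket. By the same two lemmas, any cocycle of negative degree becomes symmetric after subtracting a unique multiple of $\gamma_0$. The claim follows.

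A graded homomorphism $\phi\colon S\to R$ is a choice of elements $x_j=\phi(s_j)\in R_{d_j}$. The product $\mu^\phi$ of $\mc U\otimes_S R$ satisfies
\begin{equation}\label{TermEq}
\mu_n^\phi=\sum_{d_j=n}x_j\gamma_j+(\text{terms involving only the $x_j$ with $d_j<n$}).
\end{equation}

Let $\mc A$ be a deformation over $R$ with product $\mu$. Suppose that $\phi$ and the trivialization of $\mc A$ are chosen so that $\mu$ and $\mu^\phi$ agree in orders less than $n$. Then $\mu_n-\mu^\phi_n$ is a cocycle. By the claim and~\eqref{TermEq}, we can make it a coboundary by altering the $x_j$ with $d_j=n$, and this does not affect lower orders. We then make it zero by Lemma~\ref{OrderLem}(1). Induction on $n$ gives a morphism $\mc U\to\mc A$.

For uniqueness, let $\theta$ be an $R$-linear isomorphism between the base changes along $\phi$ and $\phi'$, and suppose that $\phi=\phi'$ in degrees less than $n$. Modulo $R_{\ge n}$ the map $\theta$ is an automorphism, so it is the identity. By Lemma~\ref{OrderLem}(2) and~\eqref{TermEq}, the cocycle $\sum_{d_j=n}(x_j-x_j')\gamma_j$ is a coboundary. So $x_j=x'_j$ when $d_j=n$. By induction $\phi=\phi'$, and a morphism is determined by its restriction to the base.
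\end{proof}

\section{The universal deformation of a pair}\label{PairSec}

Let $G_1\triangleleft G_2$ with $G_2\neq1$. We use the notation of Section~\ref{CBHSec} for $\Gamma=G_1$. If $G_1=1$, then $V=\CN$, $W=1$ and $\mc U=\mc O=\CN[t]\langle u,v\rangle/(uv-vu-t)$.

\subsection{Folding}

The group $G$ acts on $V$ by conjugation, and $V^G=Z(\CN[G_1])\cap Z(\CN[G_2])$. It fixes $e$, $t$ and $\chi_{\CN^2}$, and permutes $\chi_1,\ldots,\chi_r$. So it acts on $\hh$ by diagram automorphisms and normalizes $W$. Recall that $H$ is the centralizer of $G$ in $W$. Let $\rho$ be the half-sum of the positive roots. It is regular and $G$-invariant.

The first lemma is classical~\cite{Steinberg}. It serves only to match $H$ with the group used in~\cite{Klyuev}.

\begin{lem}\label{HLem}
The group $H$ is the stabilizer of $V^G$ in $W$. It acts faithfully on $\hh^G$ as the Weyl group of $\Phi'$.
\end{lem}
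\begin{proof}
Clearly $H$ preserves $V^G$. If $w$ preserves $V^G$, then $gwg^{-1}\rho=w\rho$ for all $g\in G$, so $w\in H$. The action is faithful because $\rho\in\hh^G$. For a $G$-orbit $J$ of simple roots, let $w_J$ be the longest element of the corresponding parabolic subgroup. It lies in $H$ and acts on $\hh^G$ as the reflection in $\sum_{\alpha\in J}\alpha$. These are the simple reflections of $\Phi'$. They generate $H$: an element $w\ne1$ of $H$ makes some simple root negative, hence a whole orbit $J$, and then $ww_J$ is shorter than $w$.
\end{proof}

Let $I\subset S$ be the ideal generated by the elements $gs-s$ with $g\in G$, $s\in S$.

\begin{lem}\label{FoldLem}
Restriction to $V^G$ gives an isomorphism $S/I\cong\CN[V^G]^H$.
\end{lem}
\begin{proof}
We can choose free generators of $S$ that span a $G$-stable subspace. In these coordinates $I$ is generated by linear forms, so $\Spec S/I=(V/W)^G$ is an affine space. By Zariski's main theorem it suffices to show that $V^G/H\to(V/W)^G$ is bijective. We may discard the summand $\CN e$ and work in $\hh$.

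Write $c\in\hh$ as $x+iy$ with $x,y$ real. Call $c$ \emph{dominant} if $x+\tau y$ lies in the closed fundamental chamber for all small $\tau>0$. That chamber is a fundamental domain for $W$, so an orbit has at most one dominant element. For any $c$, the points $x+\tau y+\tau^2\rho$ with small $\tau>0$ lie in a single open chamber. Let $w_c\in W$ be the unique element taking it to the fundamental chamber. Then $w_cc$ is dominant.

The group $G$ preserves dominance, so it fixes the dominant element of every $G$-stable orbit. This proves surjectivity. If $c\in\hh^G$, then the open chamber attached to $c$ is $G$-stable, so $w_c\in H$. Hence $Hc$ contains the dominant element of $Wc$. This proves injectivity.
\end{proof}

\subsection{Inclusions of CBH algebras}

The group $G_2$ acts on $\CN[V]\langle u,v\rangle\#G_1$: linearly on $u,v$, and by conjugation on $G_1$ and $V$. This action fixes the defining relation and $e$, so $G_2$ acts on $\mc O$. The subgroup $G_1$ acts on $\mc O$ trivially, because $ge=eg=e$ for $g\in G_1$. We obtain an action of $G$ on $\mc O$ lifting the action on $A$.

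For $g\in G$ and $w\in W$, the composition $g\circ w\circ g^{-1}$ and the element $gwg^{-1}\in W$ are morphisms of deformations $\mc O\to\mc O$ that agree on the base. So they are equal. Therefore $G$ preserves $\mc U$ and commutes with $H$.

Let $\mc O^j$ be the CBH algebra of $G_j$ over $\CN[V^G]$ with the tautological parameter. Then $\mc O^1$ is a quotient of $\mc O$, and $G\times H$ acts on it, with $G$ acting trivially on the base. Let $e_2$ be the averaging idempotent of $G_2$. Under the natural map between the smash products, a $G$-invariant element $a\in\mc O^1$ goes to an element commuting with $G_2$. So $a\mapsto ae_2$ is a morphism $(\mc O^1)^G\to\mc O^2$ of deformations of $B$. It is linear over the base, hence an isomorphism, and we identify
\[\mc O^2=(\mc O^1)^G\subset\mc O^1 .\]
Specializing at $c\in V^G$ gives the inclusion $\mc O^2_c\subset\mc O^1_c$ of the introduction.

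By Lemma~\ref{InvLem}, $(\mc O^2)^H\subset(\mc O^1)^H$ is a deformation of $B\subset A$ over $\CN[V^G]^H$, and its base change to $\CN[V^G]$ is $\mc O^2\subset\mc O^1$. The quotient map $\mc O\to\mc O^1$ restricts to a $G$-equivariant morphism of deformations $\mc U\to(\mc O^1)^H$. By Lemma~\ref{FoldLem} it identifies
\begin{equation}\label{QuotEq}
(\mc O^1)^H=\mc U/I\mc U .
\end{equation}

\subsection{Proof of the classification}

\begin{thr}\label{MainThr}
Let $G_1\triangleleft G_2$ be finite subgroups of $\SL(2,\CN)$ with $G_2\ne1$.
\begin{enumerate}
\item The inclusion $(\mc O^2)^H\subset(\mc O^1)^H$ is a universal deformation of $B\subset A$.
\item Each filtered deformation of $B\subset A$ is isomorphic to $\mc O^2_c\subset\mc O^1_c$ for some $c\in V^G$, and the isomorphism class determines and is determined by the orbit $Hc$.
\end{enumerate}
\end{thr}
\begin{proof}
(1) Let $\mc B\subset\mc A$ be a deformation over $R$. By Corollary~\ref{ActionCor}, $G$ acts $R$-linearly on $\mc A$ and $\mc B=\mc A^G$.

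Suppose that $G_1\ne1$. Let $\psi\colon\mc U\to\mc A$ be the unique morphism given by Proposition~\ref{OneGroupProp}. For $g\in G$ the map $g\psi g^{-1}$ is also a morphism, so $\psi$ is $G$-equivariant. Since $G$ fixes $R$, we get $\psi(I)=0$. By~\eqref{QuotEq}, $\psi$ descends to an equivariant morphism $(\mc O^1)^H\to\mc A$. It sends $(\mc O^2)^H$ into $\mc A^G=\mc B$, so it is a morphism of pairs. It is the only one, because $\mc U\to(\mc O^1)^H$ is surjective and $\psi$ is unique.

Suppose that $G_1=1$, so that $G=G_2$ has no invariants in $L=\Span(u,v)$. In an equivariant trivialization the degree one part of $\mc A$ is $R_1\oplus L$. So $L$ has a unique equivariant lift to $\mc A$. The commutator of the lifts of $u$ and $v$ is an invariant element of $R_2\oplus(R_1\otimes L)$, hence lies in $R_2$. Sending $u,v$ to their lifts and $t$ to this commutator defines an equivariant morphism $\mc O^1\to\mc A$, and so a morphism of pairs. Any morphism of pairs is equivariant, by the uniqueness of the action in Corollary~\ref{ActionCor}. It must therefore send $u,v$ to these lifts, so it is unique.

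(2) The Rees construction identifies filtered deformations with deformations over $\CN[\hbar]$, $\deg\hbar=1$. By (1), their isomorphism classes correspond bijectively to graded homomorphisms $\CN[V^G]^H\to\CN[\hbar]$. Setting $\hbar=1$ identifies these homomorphisms with the points of $V^G/H$. The point $Hc$ corresponds to the CBH pair with parameter $\hbar^2c$, whose specialization at $\hbar=1$ is $\mc O^2_c\subset\mc O^1_c$.
\end{proof}

\begin{rem}
The condition $G_2\ne1$ cannot be dropped. The algebra $\CN\langle u,v\rangle/(uv-vu-u)$ is a filtered deformation of $\CN[u,v]$ that is not a CBH algebra.
\end{rem}

\end{document}
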